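\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Rea}{Re}\DeclareMathOperator{\Ima}{Im}
\newcommand{\proofstep}[2]{\par\smallskip\noindent Step~#1. \emph{#2}\ }

\title[Conformal rigidity of free boundary minimal $Y$-surfaces]
{A Fourier proof of conformal rigidity for free boundary minimal $Y$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 49Q05}
\keywords{Free boundary minimal surfaces, triple junctions, rigidity, Parseval's formula}

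\begin{document}

\begin{abstract}
We consider three minimal half-disks in the unit ball $\B^n$, $n\geq3$,
that meet one another at $120^\circ$ and meet the sphere orthogonally.
Matinpour proved that they form the flat $Y$-cone if they have conformal
parametrizations that match on the junction. We give a short proof of
this theorem. By Parseval's formula, two second derivatives have the
same $L^2$ norm on the outer boundary. By the free boundary condition,
one is pointwise at least as long as the other. Equality puts the outer
arcs on great circles, and the three face maps then reduce to a single
M\"obius transformation. The proof needs only $C^2$ regularity, and it
determines the parametrization as well as the image.
\end{abstract}
\maketitle

\section{Introduction}
A minimal surface in the unit ball $\B^n\subset\R^n$ is said to have
free boundary if it ends on $\Sph^{n-1}$ and arrives there at a right
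angle. The only disks with this property are the equatorial ones. This
is due to Nitsche~\cite{Nitsche} for $n=3$, and to Fraser and
Schoen~\cite{FS} for every $n$.

The simplest singular counterpart of a disk has three faces that share
an arc. The faces are in equilibrium along this junction when their
outward unit conormals obey
\begin{equation}\label{eq:balance}
 \tau_1+\tau_2+\tau_3=0.
\end{equation}
The flat example is the $Y$-cone, made of three unit half-disks with a
common diameter and dihedral angles of $120^\circ$.
Matinpour~\cite[Theorem~1.1]{MatY} showed that it is the only free
boundary example parametrized conformally by this model. Our purpose is
to give a simpler proof of that result.

\subsection{Conformal rigidity}
Write $z=x+iy=re^{i\theta}$, and let
\[
 D_+=\{|z|<1,\ y>0\},\qquad \gamma_0=[-1,1],\qquad
 \sigma_0=\{e^{i\theta}:0\leq\theta\leq\pi\}.
\]
An immersion $u_j$ of $\overline{D_+}$ has \emph{spherical free
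boundary} if, along $\sigma_0$, it takes values in $\Sph^{n-1}$ and its
outward unit conormal $\eta_j$ equals $u_j$.

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $u_1,u_2,u_3\in C^2(\overline{D_+},\R^n)$ be
conformal and minimal in $D_+$, with rank two at every point of
$\overline{D_+}$. Suppose that they coincide on $\gamma_0$, satisfy
\eqref{eq:balance} there, and have spherical free boundary. Then
\begin{equation}\label{eq:conclusion}
 u_j=(\Rea f)\,e+(\Ima f)\,v_j,\qquad f(z)=\frac{z-a}{1-az},
\end{equation}
where $a\in(-1,1)$ and $e,v_1,v_2,v_3$ are unit vectors with
$v_j\perp e$ and $v_1+v_2+v_3=0$. In particular, the image is the
standard flat $Y$-cone up to an orthogonal transformation of $\R^n$,
and each face is covered once.
\end{theorem}

After a quarter turn of the parameter domain, this contains
\cite[Theorem~1.1]{MatY}. There the maps are assumed to be
$C^{2,\alpha}$ with values in $\overline{\B^n}$, and the conclusion
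describes the image.

\subsection{The method and earlier work}
The proof in~\cite{MatY} adapts the quartic differential of Fraser and
Schoen. It shows that the holomorphic function
$H=z^4\sum_j\ip{\partial_z^2u_j}{\partial_z^2u_j}$ is real on both
edges, using normal projections on the semicircle and a differentiated
balance condition on the diameter. The maximum principle gives $H=0$,
so the second fundamental forms vanish on the outer arcs and the faces
are planar. The Hopf boundary lemma and a covering argument on doubled
faces are then used to identify the image. The later theorem for the
tetrahedral cone~\cite{MatT} also rests on the quartic differential.

Our proof uses instead the identity
\begin{equation}\label{eq:identity}
 \sum_{j=1}^3\int_{\sigma_0}|\partial_\theta^2u_j|^2\,d\theta
 =\sum_{j=1}^3\int_{\sigma_0}|\partial_\theta\partial_ru_j|^2\,d\theta.
\end{equation}
It belongs to the linear theory: it holds for all harmonic maps with
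the junction conditions \eqref{eq:junction} below, whether or not they
are conformal or have free boundary. The nonlinear conditions are then
compared with it by the Pythagorean theorem. No quartic differential,
normal bundle, Hopf lemma, or covering argument is needed.

The ingredients have precedents. Identity \eqref{eq:identity} is of
Rellich--Pohozaev type. For conformal maps it says that $\Rea H$ has
mean zero on $\sigma_0$, and our point is that this much suffices and
can be read off a Fourier series. Reflection across a triple junction
is the multi-sheeted reflection of Mese and Yamada~\cite{MY}. The
resulting cosine and sine modes are used in \cite[Section~8]{MatY} to
compute the spectrum of the flat cone. Boundary uniqueness is also the
way from great circles to planes in \cite[Lemma~3.2]{MatY}. Our last
step parallels the description of half-harmonic maps by Blaschke
products; see Millot and Sire~\cite{MS} and Lenzmann and
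Schikorra~\cite{LS}. None of the results of these papers is assumed.

\subsection{Scope and organization}
We treat the conformal theorem of~\cite{MatY}, and not the sign-change
criteria or the Morse index results of that paper.
Section~\ref{sec:setting} writes the hypotheses in coordinates and
settles the planar problem. Section~\ref{sec:fourier} establishes
\eqref{eq:identity}, and Section~\ref{sec:proof} proves the theorem.
Section~\ref{sec:remarks} comments on the hypotheses and is not part of
the proof.

\section{Geometric setting and notation}\label{sec:setting}

\subsection{The boundary conditions}
Let $u_1,u_2,u_3$ be as in Theorem~\ref{thm:main}. Being conformal and
minimal, each $u_j$ is harmonic. Its conformal factor
$\lambda_j=|\partial_xu_j|=|\partial_yu_j|$ is positive and $C^1$ on
$\overline{D_+}$, and the conormals are
\[
 \tau_j=-\partial_yu_j/\lambda_j\quad\text{on }\gamma_0,\qquad
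 \eta_j=\partial_ru_j/\lambda_j\quad\text{on }\sigma_0.
\]
The three maps have the same $x$-derivative on $\gamma_0$, so
$\lambda_1=\lambda_2=\lambda_3$ there. The hypotheses therefore give
\begin{align}
 &u_1=u_2=u_3,\qquad \textstyle\sum_j\partial_yu_j=0
 &&\text{on }\gamma_0,\label{eq:junction}\\
 &|u_j|=1,\qquad \partial_ru_j=\lambda_ju_j,\qquad
 |\partial_\theta u_j|=\lambda_j
 &&\text{on }\sigma_0.\label{eq:free}
\end{align}
By continuity these relations include the corners $\pm1$.

\subsection{Planar classification}
We will use the standard \emph{boundary uniqueness} principle: a
function that is holomorphic in $D_+$, continuous on $\overline{D_+}$,
and zero on one of the two edges vanishes identically. Indeed, its
extension by zero across the open edge is holomorphic by Morera's
theorem.

\begin{lemma}\label{lem:planar}
Let $f\in C^1(\overline{D_+},\C)$ be holomorphic in $D_+$, with $f'$
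nowhere zero on $\overline{D_+}$. Suppose that $f$ is real on
$\gamma_0$, that $f(1)=1$, and that $|f|=1$ and $zf'/f>0$ on
$\sigma_0$. Then $f(z)=(z-a)/(1-az)$ for some $a\in(-1,1)$. In
particular, $f$ maps $\overline{D_+}$ bijectively onto itself.
\end{lemma}
\begin{proof}
Extend $f$ to the closed unit disk by $f(\bar z)=\overline{f(z)}$. The
extension is holomorphic inside, $f'$ is continuous and nowhere zero,
and $|f|=1$ and $zf'/f>0$ on the whole circle. Thus $f$ and $zf'$ have
the same winding number on the circle. By the argument principle, $f$
has as many zeros as $zf'$, namely one. This zero $a$ is real by
symmetry. The function $f(z)(1-az)/(z-a)$ has no zeros and has modulus
one on the circle. It is therefore constant, and its value at $z=1$ is
$1$. Finally, this disk automorphism has imaginary part
$(1-a^2)y/|1-az|^2$, which has the sign of $y$.
\end{proof}

\section{A Fourier boundary identity}\label{sec:fourier}

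\begin{lemma}\label{lem:fourier}
If $u_1,u_2,u_3\in C^2(\overline{D_+},\R^n)$ are harmonic and satisfy
\eqref{eq:junction}, then \eqref{eq:identity} holds.
\end{lemma}
\begin{proof}
On $\gamma_0$, the mean $m=\frac13\sum_ju_j$ has zero normal derivative
and each $u_j-m$ vanishes. By Schwarz reflection, they extend
harmonically to the unit disk, $m$ evenly and $u_j-m$ oddly. Since
$\sum_j(u_j-m)=0$, for $r<1$ we have
\[
 u_j=A_0+\sum_{k\geq1}r^k(A_k\cos k\theta+B_{jk}\sin k\theta),
 \qquad \sum_jB_{jk}=0,
\]
with coefficients in $\R^n$. Termwise differentiation gives
\begin{align*}
 \partial_\theta^2u_j
 &=-\sum_{k\geq1}k^2r^k(A_k\cos k\theta+B_{jk}\sin k\theta),\\
 r\,\partial_\theta\partial_ru_j
 &=-\sum_{k\geq1}k^2r^k(A_k\sin k\theta-B_{jk}\cos k\theta).
\end{align*}
Take the squared norm of either line and sum over $j$. The terms
containing $\ip{A_k}{B_{jl}}$ cancel because $\sum_jB_{jl}=0$. On
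$[0,\pi]$ the functions $\cos k\theta$, $k\geq1$, are mutually
orthogonal with squared norm $\pi/2$, and so are the functions
$\sin k\theta$. Integration over $[0,\pi]$ therefore gives the same
number for both lines, namely
\[
 \frac\pi2\sum_{k\geq1}k^4r^{2k}\Bigl(3|A_k|^2+\sum_j|B_{jk}|^2\Bigr).
\]
Now let $r\to1$, using $u_j\in C^2(\overline{D_+})$.
\end{proof}

\section{Proof of conformal rigidity}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\proofstep{1}{Put the outer arcs on great circles.}
Work on $\sigma_0$, with a dot denoting $\partial_\theta$, and let
$Z_j=\dot u_j/\lambda_j$. By \eqref{eq:free}, the vectors $u_j$ and
$Z_j$ are orthonormal. Differentiating $|Z_j|^2=1$ and
$\ip{Z_j}{u_j}=0$ shows that
\[
 K_j=\dot Z_j+\lambda_ju_j
\]
is orthogonal to both of them. Differentiating
$\partial_\theta u_j=\lambda_jZ_j$ and $\partial_ru_j=\lambda_ju_j$
gives the orthogonal decompositions
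\[
 \partial_\theta^2u_j=\dot\lambda_jZ_j-\lambda_j^2u_j+\lambda_jK_j,
 \qquad
 \partial_\theta\partial_ru_j=\dot\lambda_ju_j+\lambda_j^2Z_j.
\]
Hence
\[
 |\partial_\theta^2u_j|^2-|\partial_\theta\partial_ru_j|^2
 =\lambda_j^2|K_j|^2\geq0.
\]
By Lemma~\ref{lem:fourier}, the integrals of these three continuous
functions add up to zero. So $K_j=0$, that is,
$\dot Z_j=-\lambda_ju_j$, for every $j$.

\proofstep{2}{Write each face as a holomorphic function.}
At the corner $z=1$, where $\partial_\theta=\partial_y$, let $e$ be the
common value of the $u_j$, and let $v_j$ be the value of
$Z_j=-\tau_j$. These are unit vectors, $v_j\perp e$, and
$\sum_jv_j=0$ by \eqref{eq:balance}.

By Step~1, the vector $u_j-iZ_j\in\C^n$ solves
\[
 \partial_\theta(u_j-iZ_j)=i\lambda_j(u_j-iZ_j),
\]
so it stays in the complex line $L_j=\C(e-iv_j)$. Consequently
\[
 2z\,\partial_zu_j=\partial_ru_j-i\,\partial_\theta u_j
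 =\lambda_j(u_j-iZ_j)\in L_j\qquad\text{on }\sigma_0.
\]
The map $\partial_zu_j$ is holomorphic, because $u_j$ is harmonic.
Boundary uniqueness, applied to its components in $\C^n/L_j$, shows
that it takes values in $L_j$ everywhere. Thus
$2\partial_zu_j=g_j\,(e-iv_j)$, with $g_j$ holomorphic in $D_+$ and
continuous on the closure. Let $f_j\in C^1(\overline{D_+})$ be the
primitive of $g_j$ with $f_j(1)=1$. Then
\begin{equation}\label{eq:representation}
 u_j=\Rea\bigl(f_j\,(e-iv_j)\bigr)=(\Rea f_j)\,e+(\Ima f_j)\,v_j,
\end{equation}
since both sides are real, have the same $z$-derivative, and equal $e$
at $z=1$.

\proofstep{3}{Identify the three functions.}
The $v_j$ make angles of $120^\circ$, so no two are parallel. On
$\gamma_0$ the three maps \eqref{eq:representation} coincide, which
forces $\Ima f_j=0$ and $\Rea f_1=\Rea f_2=\Rea f_3$ there. By boundary
uniqueness the $f_j$ are a single function $f$. Since $e$ and $v_j$ are
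orthonormal, $|f'|=\lambda_j>0$ on $\overline{D_+}$, and
\eqref{eq:free} becomes
\[
 |f|=1,\qquad zf'=\partial_rf=\lambda_jf\qquad\text{on }\sigma_0.
\]
Lemma~\ref{lem:planar} now gives \eqref{eq:conclusion}. It also shows
that $u_j$ is a bijection onto the half-disk
$\{xe+yv_j:x^2+y^2\leq1,\ y\geq0\}$. The Gram matrix of
$e,v_1,v_2,v_3$ is fixed by the stated relations, so these three
half-disks form an orthogonal image of the standard $Y$-cone.
\end{proof}

\section{The hypotheses and the remaining question}\label{sec:remarks}
The rank condition cannot be omitted. With $f(z)=z^3$, the formula for
$u_j$ in \eqref{eq:conclusion} defines conformal harmonic maps that
satisfy \eqref{eq:junction} and \eqref{eq:free} and lose rank only at
$z=0$. Their images are three full disks.

The matching of the parametrizations is what allows the even and odd
reflections in Lemma~\ref{lem:fourier}. Our argument does not apply to
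faces whose conformal parameters differ along the junction, so it does
not answer the unrestricted rigidity problem posed in
\cite[Question~10.2]{MatY}.

\begin{thebibliography}{9}

\bibitem{FS}
A.~Fraser and R.~Schoen,
\emph{Uniqueness theorems for free boundary minimal disks in space forms},
Int. Math. Res. Not. IMRN (2015), no.~17, 8268--8274.

\bibitem{LS}
E.~Lenzmann and A.~Schikorra,
\emph{On energy-critical half-wave maps into $\Sph^2$},
Invent. Math. \textbf{213} (2018), 1--82.

\bibitem{MatY}
E.~Matinpour,
\emph{Rigidity of free boundary minimal $Y$-surfaces in the unit ball},
arXiv:2509.24137.

\bibitem{MatT}
E.~Matinpour,
\emph{Rigidity and Morse index of free boundary minimal $T$-surfaces in
the unit ball}, arXiv:2605.27776.

\bibitem{MY}
C.~Mese and S.~Yamada,
\emph{Local uniformization and free boundary regularity of minimal
singular surfaces}, J. Geom. Anal. \textbf{21} (2011), 743--766.

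\bibitem{MS}
V.~Millot and Y.~Sire,
\emph{On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps
into spheres}, Arch. Ration. Mech. Anal. \textbf{215} (2015), 125--210.

\bibitem{Nitsche}
J.~C.~C. Nitsche,
\emph{Stationary partitioning of convex bodies},
Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\end{thebibliography}
\end{document}
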